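\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{Id}
\newcommand{\dv}{\,\mathrm{dvol}_g}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cut}{c_{\mathcal V}}

\begin{document}

\title{Sharp Hardy inequalities via normal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Chen, Leung and Zhao on Hardy inequalities for the distance from a submanifold under non-negative curvature. The inequality, its logarithmic improvement, its validity for all test functions vanishing on the submanifold, and the absence of extremals come from one integration by parts on an interval. One family of smooth test functions gives both best constants. The only tool quoted is the textbook description of Fermi coordinates.
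\end{abstract}
\maketitle

\section{Introduction}

A Hardy inequality controls a function near a singular set by its gradient. The two classical examples in $\mathbb R^m$ have the form
\begin{equation}\label{classical}
\int_\Omega|\nabla u|^p\,dx\geq\left|\frac{p-k}{p}\right|^p\int_\Omega\frac{|u|^p}{r^p}\,dx,\quad\forall\,u\in C_0^\infty(\Omega\setminus N),
\end{equation}
where $p>1$ and $r$ is the distance from $N$. In the first, $N$ is a point and $k=m$. In the second, $N$ is the boundary of a convex domain $\Omega$ and $k=1$ (cf.\ Marcus et al.\ \cite{MMP}); by Lewis, Li and Li \cite{LLL}, weak mean convexity is enough. Barbatis, Filippas and Tertikas \cite{BFT} treated surfaces of any codimension $k$ under a sign condition on $r\Delta r+1-k$, and found the best logarithmic remainder.

On Riemannian manifolds, the subject was developed by Carron \cite{Ca} and by D'Ambrosio and Dipierro \cite{DD}, among others. Chen, Leung and Zhao \cite{CLZ} obtained sharp weighted versions of \eqref{classical} in every codimension under curvature assumptions. Our aim is to prove their results more simply.

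We first fix the notation. Let $(M,g)$ be a connected complete Riemannian manifold of dimension $m\geq2$, with Ricci curvature $\mathbf{Ric}_M$ and sectional curvature $\mathbf K_M$. Let $N$ be a closed submanifold of codimension $k\geq1$, that is, an embedded submanifold without boundary which is a closed subset of $M$. Neither $M$ nor $N$ has to be compact. Put $r:=d(N,\cdot)$. For a non-empty domain $\Omega\subset M$, put $C_0^\infty(\Omega,N):=\{u\in C_0^\infty(\Omega):u|_N=0\}$; functions on $\Omega$ are always extended by zero. \emph{Condition} (\textbf{C}) means that we are in one of three cases:
\begin{itemize}
\item[(C1)] $\mathbf{Ric}_M\geq0$, $k=m$ and $N=\{o\}\subset\Omega$;
\item[(C2)] $\mathbf{Ric}_M\geq0$, $k=1$ and $N=\partial\Omega$ is weakly mean convex;
\item[(C3)] $\mathbf K_M\geq0$, $1\leq k\leq m-1$, $N$ is minimal and $\Omega\cap N\neq\emptyset$.
\end{itemize}

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{CLZ}}]\label{main1}
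Assume Condition {\rm(\textbf{C})}, and let $p>1$ and $\beta<-k$.
\begin{itemize}
\item[(a)] Every $u\in C_0^\infty(\Omega\setminus N)$ satisfies
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^pr^{p+\beta}\dv\geq\left|\frac{\beta+k}{p}\right|^p\int_\Omega|u|^pr^\beta\dv.
\end{equation}
The constant is the largest possible on this space, and equality holds only for $u=0$.
\item[(b)] If $p+\beta>-k$, then all assertions of {\rm(a)} hold with $C_0^\infty(\Omega,N)$ in place of $C_0^\infty(\Omega\setminus N)$.
\end{itemize}
\end{theorem}

When $r$ is bounded on $\Omega$, there is a sharp remainder.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{CLZ}}]\label{main2}
Assume Condition {\rm(\textbf{C})} and $\sup_\Omega r<\infty$, and let $p>1$ and $\beta<-k$. There is $\mathcal T=\mathcal T(p,\beta,k)>1$ such that the following holds whenever $D\geq\mathcal T\sup_\Omega r$.
\begin{itemize}
\item[(a)] Every $u\in C_0^\infty(\Omega\setminus N)$ satisfies
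\begin{multline}\label{improved}
\int_\Omega|\nabla u|^pr^{p+\beta}\dv-\left|\frac{\beta+k}{p}\right|^p\int_\Omega|u|^pr^\beta\dv\\
\geq\frac{p-1}{2p}\left|\frac{\beta+k}{p}\right|^{p-2}\int_\Omega|u|^pr^\beta\log^{-2}\left(\frac Dr\right)\dv,
\end{multline}
and neither constant can be increased.
\item[(b)] If $p+\beta>-k$, then the same is true on $C_0^\infty(\Omega,N)$.
\end{itemize}
\end{theorem}

Together, these contain every assertion of \cite[Theorems 1.1 and 1.2]{CLZ}. There it is also assumed that $p\neq k$ and, for sharpness, that $N$ is compact or $r$ is bounded on $\Omega$. Theorem \ref{main1} needs neither assumption.

Besides the proof in \cite{CLZ}, we know of one other route to \eqref{hardy} in this generality. Cui, Krist\'aly and Zhao \cite{CKZ} recover it from results for general curvature bounds, which rest on Heintze--Karcher-type Laplacian comparison and on the weak divergence formula of \cite{DD}. We use no Laplacian and no divergence theorem. Instead we work on each minimizing geodesic from $N$, which has the following effects.
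\begin{itemize}
\item The cut locus and $N$ become the two endpoints of an interval. The boundary term has the right sign at the first and vanishes at the second. So $C_0^\infty(\Omega,N)$ is covered from the start, without the weighted Sobolev spaces and capacities of \cite[Appendix A]{CLZ}.
\item Equality forces a first-order ordinary differential equation. This rules out extremals without the remainder estimates that \cite{CLZ} proves separately for $p<2$ and $p\geq2$.
\item The geometry is needed only to show that one weight is monotone. We prove this directly, for the three cases at once. In \cite{CLZ}, three comparison theorems and Newton's inequalities are used.
\end{itemize}
For sharpness, we dilate a fixed bump function in the variable $\log(D/r)$. The resulting functions already lie in $C_0^\infty(\Omega\setminus N)$, and all geometric errors are exponentially small. This replaces the two families of test functions in \cite{CLZ}, their approximation arguments, and the recursion for singular integrals adapted there from \cite{BFT}.

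Several ingredients are known. Deducing Hardy inequalities from one-dimensional ones along curves is a classical method; see Davies \cite[Section 2]{Da} and Paschalis \cite{Pa}. Lemma \ref{monotone} is a case of the comparison theory of Heintze and Karcher \cite{HK}, and its proof is a short version of the partial trace argument of Chahine \cite[Section 3]{Ch}. The computation in Lemma \ref{oneD} is a scalar form of the vector field method of \cite[Section 4]{BFT}; compare the Riccati pairs of Kaj\'ant\'o et al.\ \cite{KKPZ}. Testing optimality near one point of $N$ also follows \cite{BFT,CLZ}, and the logarithmic variable is the usual Emden--Fowler substitution.

Section \ref{sec2} contains the geometry and Section \ref{sec3} the inequalities. In Section \ref{sec4} we establish sharpness and complete the proofs of both theorems.

\section{Riemannian submanifolds}\label{sec2}

From now on, Condition (\textbf{C}) is in force.

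\subsection{Fermi coordinates}
Let $\pi:\mathcal VSN\to N$ be the unit normal bundle, with its natural measure $d\n$. For $\n\in\mathcal VSN$, set
\[
\gamma_\n(t):=\exp(t\n),\qquad \cut(\n):=\sup\{t>0:r(\gamma_\n(t))=t\}.
\]
On $\n^\perp\subset T_{\pi(\n)}M$, let $P$ be the orthogonal projection onto $T_{\pi(\n)}N$, and let $Q:=\id-P$, which has rank $k-1$. Let $\mathfrak A=\mathfrak A^\n$ be the Weingarten map $X\mapsto-(\nabla_X\n)^\top$. We extend it to a symmetric operator on $\n^\perp$ with $\mathfrak AQ=Q\mathfrak A=0$. Identify $\dot\gamma_\n(t)^\perp$ with $\n^\perp$ by parallel transport, and let $\mathcal R(t):=R(\cdot,\dot\gamma_\n)\dot\gamma_\n$ be the curvature operator along $\gamma_\n$. Define $\mathcal A=\mathcal A(t,\n)$ by
\begin{equation}\label{jacobi}
\mathcal A''+\mathcal R\mathcal A=0,\qquad\mathcal A(0)=P,\qquad\mathcal A'(0)=Q-\mathfrak A.
\end{equation}
We quote two standard facts, which involve no curvature assumption (cf.\ Chavel \cite[Section 3.6]{IC}).
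\begin{itemize}
\item Every $x\in M$ equals $\gamma_\n(r(x))$ for some $\n$. The function $\cut$ has a positive lower bound on each compact subset of $\mathcal VSN$.
\item The map $(t,\n)\mapsto\gamma_\n(t)$ is a diffeomorphism from $\{0<t<\cut(\n)\}$ onto an open subset of $M$ of full measure. In these coordinates $r=t$, $\det\mathcal A>0$ and $\mathrm{dvol}_g=\det\mathcal A\,dt\,d\n$.
\end{itemize}

In cases (C1) and (C3), put $\Sigma:=\mathcal VSN$. In case (C2), let $\Sigma$ be the set of inward normals, i.e., those with $\gamma_\n(t)\in\Omega$ for small $t>0$. In that case the segment $\gamma_\n((0,\cut(\n)))$ misses $\partial\Omega$, so it lies inside $\Omega$ if $\n\in\Sigma$ and outside $\Omega$ otherwise. Hence $\Sigma$ is always open and non-empty. Minimality means $\tr\mathfrak A^\n=0$ for all $\n$, and weak mean convexity means $\tr\mathfrak A^\n\geq0$ for inward $\n$. Since $(P,Q)$ is $(0,\id)$ in case (C1) and $(\id,0)$ in case (C2), all three cases give
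\begin{equation}\label{signs}
\tr\mathfrak A\geq0,\qquad\tr(P\mathcal R)\geq0,\qquad\tr(Q\mathcal R)\geq0,\qquad\forall\,\n\in\Sigma.
\end{equation}

By \eqref{jacobi}, $\mathcal AP=P-t\mathfrak A+O(t^2)$ and $\mathcal AQ=tQ+O(t^3)$. Therefore
\begin{equation}\label{B}
\mathcal B:=\mathcal A\,(P+t^{-1}Q)=\id-t\mathfrak A+O(t^2)
\end{equation}
is smooth in $(t,\n)$ up to $t=0$. So is $w(t,\n):=\det\mathcal B=t^{1-k}\det\mathcal A$, and $w(0,\n)=1$. For measurable $F\geq0$ on $\Omega$ we have
\begin{equation}\label{fermi}
\int_\Omega F\dv=\int_\Sigma\int_0^{\cut(\n)}F(\gamma_\n(t))\,t^{k-1}w(t,\n)\,dt\,d\n.
\end{equation}

\subsection{Monotonicity of the volume density}

\begin{lemma}\label{monotone}
For each $\n\in\Sigma$, the function $w(\cdot,\n)$ is non-increasing on $[0,\cut(\n))$.
\end{lemma}

\begin{proof}
The Wronskian $\mathcal A^*\mathcal A'-(\mathcal A')^*\mathcal A$ is constant and vanishes at $0$. So $S:=\mathcal A'\mathcal A^{-1}$ is symmetric, and \eqref{jacobi} gives $S'+S^2+\mathcal R=0$. Put
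\[
U:=S-t^{-1}Q=\mathcal B'\mathcal B^{-1}+t^{-1}(\mathcal BQ\mathcal B^{-1}-Q).
\]
Then $\tr U=w'/w$, and $U=-\mathfrak A+O(t)$ by \eqref{B}. The equation for $S$ becomes
\[
U'+t^{-1}(UQ+QU)=-(U^2+\mathcal R).
\]
Multiply by $P$, respectively by $t^2Q$, and take traces. As $U^2\geq0$, \eqref{signs} yields
\[
\big(\tr(PU)\big)'=-\tr\big(P(U^2+\mathcal R)\big)\leq0,\qquad\big(t^2\tr(QU)\big)'=-t^2\tr\big(Q(U^2+\mathcal R)\big)\leq0.
\]
At $t=0$, the functions $\tr(PU)$ and $t^2\tr(QU)$ have limits $-\tr\mathfrak A\leq0$ and $0$. Both are thus non-positive, and $w'/w=\tr(PU)+\tr(QU)\leq0$.
\end{proof}

\section{Hardy inequalities via normal geodesics}\label{sec3}

Fix $p>1$ and $\beta<-k$, and set $a:=-(\beta+k)/p>0$. We abbreviate
\begin{gather*}
\mathscr E[u]:=\int_\Omega|\nabla u|^pr^{p+\beta}\dv,\qquad\mathscr H[u]:=\int_\Omega|u|^pr^\beta\dv,\\
\mathscr L[u]:=\int_\Omega|u|^pr^\beta\log^{-2}(D/r)\dv.
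\end{gather*}

\subsection{A one-dimensional inequality}
Let $0<b\leq\infty$. Call $h\in C^1(0,b)$ \emph{admissible} if $0<h\leq a$ and
\[
V_h(t):=pa\,h^{p-1}-(p-1)h^p-t\,(h^{p-1})'\geq0.
\]
For instance, $h\equiv a$ is admissible, with $V_h\equiv a^p$.

\begin{lemma}\label{oneD}
Let $h$ be admissible, let $w\in C^1[0,b)$ be positive and non-increasing, and put $d\mu:=t^{-ap-1}w\,dt$. Suppose that $f\not\equiv0$ is locally absolutely continuous on $[0,b)$, with $f(0)=0$ and $tf'\in L^p(\mu)$. Then
\[
\int_0^b|tf'|^p\,d\mu>\int_0^bV_h|f|^p\,d\mu.
\]
\end{lemma}

\begin{proof}
As $t\to0$, H\"older's inequality gives
\begin{equation}\label{holder}
|f(t)|\leq\int_0^t|f'|\,ds\leq C(a,p)\,t^a\left(\int_0^t|sf'|^ps^{-ap-1}ds\right)^{1/p}=o(t^a).
\end{equation}
So $G:=h^{p-1}|f|^pt^{-ap}\geq0$ tends to $0$ at $0$. The strictly convex function $|\cdot|^p$ lies above its tangent line at $hf$, which means that
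\[
Y:=|tf'|^p+(p-1)h^p|f|^p-h^{p-1}\,t\,(|f|^p)'\geq0,
\]
with equality only where $tf'=hf$. Differentiating $G$, we find
\[
|tf'|^p=V_h|f|^p+Y+t^{ap+1}G'.
\]
Integrate this against $\mu$ over $[t_0,t_1]\subset(0,b)$. Because $w'\leq0$, the last term contributes
\[
\int_{t_0}^{t_1}G'w\,dt\geq\int_{t_0}^{t_1}(Gw)'\,dt\geq-G(t_0)w(t_0).
\]
Letting $t_0\to0$ and $t_1\to b$, we obtain $\int_0^b|tf'|^pd\mu\geq\int_0^bV_h|f|^pd\mu+\int_0^bY\,d\mu$.

Suppose that $Y=0$ a.e. Then $(|f|^pt^{-ap})'=p(h-a)|f|^pt^{-ap-1}\leq0$. Since $|f|^pt^{-ap}\to0$ at $0$, this forces $f\equiv0$, which was excluded.
\end{proof}

\subsection{Hardy inequalities with distance weights}
Put $\rho:=\sup_\Omega r\in(0,\infty]$.

\begin{proposition}\label{master}
Let $h$ be admissible on $(0,\rho)$. Let $u\neq0$ belong to $C_0^\infty(\Omega\setminus N)$ or, if $p+\beta>-k$, to $C_0^\infty(\Omega,N)$. Then
\[
\int_\Omega V_h(r)\,|u|^pr^\beta\dv<\mathscr E[u]<\infty.
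\]
\end{proposition}

\begin{proof}
Finiteness is clear on $C_0^\infty(\Omega\setminus N)$. If $p+\beta>-k$, it follows from \eqref{fermi}: we have $w\leq1$, the function $t^{p+\beta+k-1}$ is integrable at $0$, and only $(t,\n)$ in a compact set contribute.

For $\n\in\Sigma$, put $f:=u\circ\gamma_\n$, $b:=\min\{\cut(\n),\rho\}$ and $d\mu:=t^{-ap-1}w(t,\n)\,dt$. Then $f(0)=0$ and $|f'|\leq|\nabla u|\circ\gamma_\n$. Since $\beta+k-1=-ap-1$, formula \eqref{fermi} gives
\[
\mathscr E[u]\geq\int_\Sigma\int_0^b|tf'|^p\,d\mu\,d\n,\qquad\int_\Omega V_h(r)|u|^pr^\beta\dv=\int_\Sigma\int_0^bV_h|f|^p\,d\mu\,d\n.
\]
Lemmas \ref{monotone} and \ref{oneD} compare the inner integrals for almost every $\n$. The comparison is strict when $f\not\equiv0$ on $(0,b)$. As $u\neq0$, this happens for a set of $\n$ of positive measure.
\end{proof}

\begin{remark}
The proposition, strictness included, extends to the completions of these spaces in the norm $(\mathscr E+\mathscr H)^{1/p}$. Indeed, let $u_j\to u$ in this norm and put $f_j:=u_j\circ\gamma_\n$. By \eqref{fermi}, along a subsequence both $f_j$ and $tf_j'$ converge in $L^p(\mu)$ for almost every $\n$. By \eqref{holder}, $f_j'$ then converges in $L^1(0,t)$ for each $t<b$. So $u\circ\gamma_\n$ has a locally absolutely continuous representative $f$ with $f(0)=0$ and $|f'|\leq|\nabla u|\circ\gamma_\n$, and the proof above applies.
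\end{remark}

\subsection{Improved Hardy inequalities}
To obtain the remainder, we take $h=t\varphi'/\varphi$ for the familiar profile $\varphi=t^a\log^{1/p}(D'/t)$ (cf.\ \cite{BM,BFT}). Choosing $D'$ smaller than $D$ absorbs the third-order error, for all $p$ at once.

\begin{lemma}\label{logh}
There is $\ell=\ell(p)\geq1$ with the following property. If $\rho<\infty$ and $D\geq e^{3\ell/(pa)}\rho$, then some admissible $h$ on $(0,\rho)$ satisfies
\[
V_h(t)\geq a^p+\frac{p-1}{2p}\,a^{p-2}\log^{-2}(D/t).
\]
\end{lemma}

\begin{proof}
The function $\Phi(x):=(1-x)^{p-2}\big(1+(p-2)x+(p-1)^2x^2\big)$ is smooth on $[0,1/2]$ and equals $1+\frac{p(p-1)}2x^2+O(x^3)$. Choose $\ell\geq1$ such that
\[
\Phi(x)\geq1+\frac{p(p-1)}2\,x^2(1-\ell x),\quad\forall\,x\in[0,1/2].
\]
For $0<t<\rho$, set
\[
x:=\frac1{pa\log(D/t)-\ell},\qquad h:=a(1-x).
\]
Then $0<x\leq\ell x\leq1/2$, so $0<h\leq a$. From $tx'=pa\,x^2$ we get $V_h=a^p\Phi(x)$. Finally, $(1-y)(1+y)^2=1+y(1-y-y^2)\geq1$ for $0\leq y\leq1/2$. Taking $y=\ell x$ gives
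\[
x^2(1-\ell x)\geq\left(\frac{x}{1+\ell x}\right)^2=\frac1{p^2a^2\log^2(D/t)}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec4}

The next result uses no curvature bound.

\begin{proposition}\label{sharp}
For every $D>0$, there are non-zero $u_j\in C_0^\infty(\Omega\setminus N)$, supported in $\{r<D\}$, such that
\[
\frac{\mathscr E[u_j]}{\mathscr H[u_j]}\to a^p,\qquad\frac{\mathscr E[u_j]-a^p\mathscr H[u_j]}{\mathscr L[u_j]}\to\frac{p-1}{2p}\,a^{p-2}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose $0\leq\phi\in C_0^\infty(M)$ which is positive at some point of $\pi(\Sigma)$. In cases (C1) and (C3), require also that $\supp\phi\subset\Omega$. Then $\kappa:=\int_\Sigma\phi(\pi(\n))^p\,d\n$ is positive and finite. Fix a non-zero $0\leq\psi\in C_0^\infty(0,\infty)$. For $0<\epsilon<1$, define on $\Omega\setminus N$
\[
u_\epsilon:=\phi\,r^a\,\psi(s),\qquad s:=\epsilon\log(D/r).
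\]
On $\supp u_\epsilon$, the function $r$ is bounded away from $0$ and is at most $\delta:=De^{-s_0/\epsilon}$, where $s_0:=\min\supp\psi>0$. Once $\delta<1$, only normals in the compact set $Z:=\{\n:d(\pi(\n),\supp\phi)\leq1\}$ are involved. For small $\epsilon$ we have $\delta<\inf_Z\cut$. Then $r$ is smooth near $\supp u_\epsilon$, and $u_\epsilon\in C_0^\infty(\Omega\setminus N)$.

At $\gamma_\n(t)$, uniformly in $\n\in Z\cap\Sigma$, $0<t\leq\delta$ and small $\epsilon$, we have
\[
\phi=\phi(\pi(\n))+O(t),\qquad w=1+O(t),\qquad r^{1-a}\nabla u_\epsilon=\phi\,(a\psi-\epsilon\psi')\nabla r+O(t).
\]
Insert these into \eqref{fermi}. The powers of $t$ combine into $dt/t=-ds/\epsilon$, and the errors contribute $\int_0^\delta O(t)\,dt/t=O(\delta)$. With all integrals taken over $(0,\infty)$, we get
\begin{equation}\label{asymp}
\begin{gathered}
\mathscr E[u_\epsilon]=\frac\kappa\epsilon\int|a\psi-\epsilon\psi'|^p\,ds+O(\delta),\qquad\mathscr H[u_\epsilon]=\frac\kappa\epsilon\int\psi^p\,ds+O(\delta),\\
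\mathscr L[u_\epsilon]=\kappa\epsilon\int\psi^ps^{-2}\,ds+O(\delta).
\end{gathered}
\end{equation}
In particular, $\mathscr E[u_\epsilon]/\mathscr H[u_\epsilon]\to a^p$ as $\epsilon\to0$, for every $\psi$. This is all that Theorem \ref{main1} needs.

\smallskip
\noindent\textbf{Step 2.} Fix a non-zero $0\leq\chi\in C_0^\infty(\mathbb R)$ and $\lambda>0$, and take $\psi(s):=s^{1/p}\chi(\lambda\log s)^2$. With $\chi$ and $\chi'$ evaluated at $z=\lambda\log s$, we have on $\{\psi>0\}$
\begin{equation}\label{psi}
\psi^{p-2}(\psi')^2=s^{-1}\chi^{2p-2}\left(\frac\chi p+2\lambda\chi'\right)^2,\qquad\psi^ps^{-2}=s^{-1}\chi^{2p}.
\end{equation}
Put $\Theta(y):=|1-y|^p-1+py$, so that $\Theta(y)/y^2\to p(p-1)/2$ as $y\to0$. Note that $\int\psi^{p-1}\psi'\,ds=0$, and that $\psi'=0$ wherever $\psi=0$. Hence, as $\epsilon\to0$,
\begin{align*}
\frac1{\epsilon^2}\int\big(|a\psi-\epsilon\psi'|^p-a^p\psi^p\big)\,ds&=\int_{\{\psi>0\}}\frac{a^p\psi^p}{\epsilon^2}\,\Theta\left(\frac{\epsilon\psi'}{a\psi}\right)ds\\
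&\to\frac{p(p-1)}2\,a^{p-2}\int_{\{\psi>0\}}\psi^{p-2}(\psi')^2\,ds.
\end{align*}
To justify the limit, observe that $|\Theta(y)|\leq Cy^2$ if $p\leq2$ and $|\Theta(y)|\leq C(y^2+|y|^p)$ if $p>2$. So the integrand is dominated by a multiple of $\psi^{p-2}(\psi')^2+|\psi'|^p$, which is integrable by \eqref{psi}. Since $\delta=o(\epsilon)$, \eqref{asymp} and \eqref{psi} now give
\[
\lim_{\epsilon\to0}\frac{\mathscr E[u_\epsilon]-a^p\mathscr H[u_\epsilon]}{\mathscr L[u_\epsilon]}=\frac{p(p-1)}2\,a^{p-2}\,\frac{\int_{\mathbb R}\chi^{2p-2}(\chi/p+2\lambda\chi')^2\,dz}{\int_{\mathbb R}\chi^{2p}\,dz}.
\]
The last quotient tends to $p^{-2}$ as $\lambda\to0$. It remains to take $\lambda=1/j$ and then $\epsilon=\epsilon_j$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{master} with $h\equiv a$ gives $a^p\mathscr H[u]<\mathscr E[u]<\infty$ for every non-zero $u$ in either space. This is \eqref{hardy} with strict inequality. By Proposition \ref{sharp}, the constant $a^p$ cannot be increased on $C_0^\infty(\Omega\setminus N)$, and hence not on the larger space $C_0^\infty(\Omega,N)$.
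\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal T:=\exp(3\ell/|\beta+k|)$, with $\ell$ as in Lemma \ref{logh}. Proposition \ref{master}, applied to the function $h$ of that lemma, gives \eqref{improved} on either space, with all integrals finite. The functions $u_j$ of Proposition \ref{sharp} belong to both spaces and show that neither constant can be increased.
\end{proof}

\end{document}
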